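\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wNL}{\widetilde{\mathsf{NL}}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
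\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\CH}{CH}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Nonvanishing and relations for $d$-elliptic loci with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greer and Lian proved that the classes of the $d$-elliptic loci in $\cA_1(N)\times\cA_g(N)$ are the coefficients of a modular form of weight $2g$. Sweeting showed that this form is nonzero when $g=2$ and either $N=11$ or $N\ge13$. We prove that, for every $g\ge2$, it is nonzero if and only if $N\ge6$, and we determine all linear relations among its coefficients. The vanishing criterion extends to arbitrary maps on $N$-torsion. On the resulting subspace of $H^{2g-1}(\cA_g(N))$, the kernel of the Torelli pullback has dimension bounded independently of $g$.
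\end{abstract}

\maketitle

\section{Introduction}

\subsection{$d$-elliptic loci}

Fix integers $g,N\ge1$ and a homomorphism $b:(\bZ/N\bZ)^2\to(\bZ/N\bZ)^{2g}$. Let $\wNL^b_{g,d}(N)$ parametrize homomorphisms $h:E\to A$ from an elliptic curve to a principally polarized abelian variety, both with full level-$N$ structure, such that $\deg(h^*\Theta_A)=d$ and $h$ induces $b$ on $N$-torsion. Its class in $H^{2g}(\cA_1(N)\times\cA_g(N))$ is denoted by $[\wNL^b_{g,d}(N)]^+$. We study the series
\[
\Phi^b=\sum_{d\ge1}[\wNL^b_{g,d}(N)]^+q^d,\qquad q=e^{2\pi i\tau/N}.
\]
Cohomology is taken with complex coefficients, and Chow groups with rational coefficients. We write $Q(b)\in\bZ/N\bZ$ for the symplectic pairing of the two columns of $b$, and call $b$ \emph{symplectic} if $Q(b)=1$.

For symplectic $b$, Greer and Lian \cite[Theorem 1.2]{gl} deduce from the work of Kudla-Millson \cite{km} that $\Phi^b$ is a modular form of weight $2g$ and level $N$. Its coefficients lie in $H^1(X(N))\otimes H^{2g-1}(\cA_g(N))$, where $X(N)$ is the compact modular curve, so $\Phi^b=0$ for $N\le5$. In the appendix to \cite{gl}, Sweeting uses her results on Yoshida lifts \cite{sweeting} (see also \cite{lemma}) to prove that $\Phi^b\neq0$ if $g=2$ and either $N=11$ or $N\ge13$. The other levels are left open in \cite[Remark 3.6]{gl}, and no nonvanishing is proved there for any $g\ge3$.

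Later work concerns the pushforwards of these cycles to $H^{2g-2}(\cA_g(N))$. Their modularity was proved by Garc\'ia, Greer and Iribar L\'opez \cite{ggi} for $N=1$ and by Yao \cite{yao} for all $N$; both papers report an independent proof by Cheek, Tamura and Xia. It is also shown in \cite{ggi} that modularity accounts for all relations in $H^{2g-2}(\cA_g)$ when $2\le g\le7$, $g=12$, or $g$ is even and $16\le g\le6000$. These results do not say how large the odd classes $[\wNL^b_{g,d}(N)]^+$ are, or whether they vanish.

Our first result settles the vanishing question for all $g\ge2$, all $N$ and all $b$. Let $X_b$ be the compact modular curve of the group $\Gamma_b=\{\gamma\in\SL_2(\bZ):b\gamma=b\}$.

\begin{thm}\label{thm_nonzero}
Let $g\ge2$ and $N\ge1$, and let $b$ be any homomorphism. Then $\Phi^b\ne0$ if and only if $X_b$ has positive genus. The same criterion holds for the series with coefficients in $\CH^g(\cA_1(N)\times\cA_g(N))$. In particular, if $b$ is symplectic, or merely injective, then $\Phi^b\neq0$ if and only if $N\ge6$.
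\end{thm}

Our main result is a converse to the modularity theorem. For $t\in\bZ/N\bZ$, let $S_{2g,t}$ be the space of cusp forms of weight $2g$ for $\Gamma(N)$ whose $q$-expansion involves only exponents $d\equiv t\pmod N$. Let $a_d\in S_{2g,t}^\vee$ be the $d$-th Fourier coefficient. The group $Z$ of scalar matrices in $\SL_2(\bZ/N\bZ)$ acts on $S_{2g,t}$ and on $X(N)$. For $t=Q(b)$, modularity implies (see \S\ref{mod_sec}) that the slant product defines a map on $Z$-coinvariants
\[
\cl_b:\bigl(H_1(X(N))\otimes S_{2g,t}^\vee\bigr)_Z\to H^{2g-1}(\cA_g(N)),\qquad \gamma\otimes a_d\mapsto\int_\gamma[\wNL^b_{g,d}(N)]^+.
\]

\begin{thm}\label{thm_main}
Let $g\ge2$ and $N\ge1$. If $b$ is symplectic, or more generally if $Q(b)$ is a unit, then $\cl_b$ is injective.
\end{thm}

Explicitly, a finite sum $\sum_d\int_{\gamma_d}[\wNL^b_{g,d}(N)]^+$ is zero if and only if $\sum_da_d(F)\int_{\gamma_d}\alpha=0$ for all $F\in S_{2g,t}$ and $\alpha\in H^1(X(N))$ on which $Z$ acts by the same character. When $N$ is an odd prime power or twice one, $Z=\{\pm1\}$ acts trivially. For example, if $N=6$, then $S_{2g,1}=\eta^4M_{2g-2}(\Gamma_1(6))$, so for symplectic $b$ the image of $\cl_b$ has dimension exactly $4g-2$.

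Sweeting's theorem concerns the first coefficient of $\Phi^b$, which is the class of a product locus $\cA_1(N)\times\cA_{g-1}(N)$. It extends as follows.

\begin{cor}\label{cor_first}
If $g\ge2$ and $b$ is symplectic, then the map $H_1(X(N))\to H^{2g-1}(\cA_g(N))$ induced by $[\wNL^b_{g,1}(N)]^+$ is injective. In particular, this class is nonzero for all $N\ge6$.
\end{cor}

Greer and Lian ask for the image of these classes in $H^{2g-1}(\cM_g^{\ct}(N))$ under the Torelli pullback \cite[Question 1]{gl}. For fixed $N\ge6$ and symplectic $b$, the source of $\cl_b$ has dimension growing linearly in $g$. We show that all but a bounded part of it survives, even on the locus of smooth curves.

\begin{thm}\label{thm_curves}
Let $g\ge2$ and $N\ge3$, and suppose that $Q(b)$ is a unit. The kernel of $\Tor^*\circ\cl_b$, with values in either $H^{2g-1}(\cM_g(N))$ or $H^{2g-1}(\cM_g^{\ct}(N))$, has dimension at most
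\[
\frac{|\Sp_4(\bZ/N\bZ)|}{|\SL_2(\bZ/N\bZ)|^2}\,\dim H^1(\cA_1(N)).
\]
For $g\le3$, the kernel on $\cM_g^{\ct}(N)$ is zero.
\end{thm}

\subsection{Cycles near the boundary}

We pair $\Phi^b$ with explicit compact cycles. In \S\ref{degen_sec}, we restrict to a neighborhood of the boundary of $\cA_g(N)$ where the abelian part is a surface. This turns $\Phi^b$ into a series of cycles on $\cA_1(N)\times\cA_2(N)$ with coefficients in the local system of highest weight $(g-2,g-2)$. In \S\ref{cap_sec}, we truncate the product locus in $\cA_2(N)$ and close it up inside Heisenberg nilmanifolds. The intersection numbers with the resulting cycle are the coefficients of a Rankin-Cohen bracket of a cusp form $f$ and an Eisenstein series, both of weight 2. This suffices for Theorem \ref{thm_nonzero}. The Petersson product of such a bracket with an eigenform $F$ of weight $2g$ is a multiple of $L(1,f\times\overline F)\neq0$, and Theorem \ref{thm_main} follows once the pairs $(f,F)$ are separated by Hecke operators.

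Several of these ideas have precedents. Funke and Millson showed that special classes acquire local coefficients at the boundary \cite{fm_boundary}, and they cap off cycles in \cite{fm_spectacle,fm_hilbert}, building on Hirzebruch-Zagier. Caps are also the main tool in \cite{yao}. The value $L(1,f\times\overline F)$ occurs in Sweeting's period formula \cite{sweeting}, and Hecke operators are applied to Noether-Lefschetz classes in \cite{ggi}. The same local systems on $\cA_2$ are used by Petersen and Tommasi \cite{pt} to study pointed curves of genus 2.

\subsection{Further directions}

We do not prove modularity in the Chow group \cite[Conjectures 1 and 2]{gl}. Theorem \ref{thm_main} gives only the opposite inclusion: for fixed $b$ with $Q(b)$ a unit, no relation can hold in Chow beyond those described above. We also do not describe the relations that mix different $b$. Finally, the kernel in Theorem \ref{thm_curves} is nonzero on $\cM_g(N)$ for symplectic $b$ and $N\ge6$, by Corollary \ref{cor_first}, because the Jacobian of a smooth curve is never a polarized product. We leave the following open.

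\begin{question}
For $g\ge4$ and $b$ symplectic, is $\Tor^*\circ\cl_b$ injective on $\cM_g^{\ct}(N)$?
\end{question}

\section{Modular forms and Rankin-Cohen brackets}

From now on $N\ge3$, except in Proposition \ref{vanishing}. This loses nothing, since $X(N)$ is rational for $N\le5$. Put $\Gamma=\Gamma(N)$ and $Y=\cA_1(N)$, and let $H=H^1(X(N))\subset H^1(Y)$. Let $\delta_d=\diag(1,d)$. For $a\in(\bZ/N\bZ)^\times$, choose $\sigma_a\in\SL_2(\bZ)$ congruent to $\diag(a^{-1},a)$. Congruences are modulo $N$ unless stated otherwise.

\subsection{Hecke operators}

For $m\in M_2(\bZ/N\bZ)$ and $d\ge1$, let $\Sigma_d^m$ be the set of integer matrices of determinant $d$ that are congruent to $m$. Define an endomorphism of $H$ and a power series by
\[
T^m_d=\sum_{k\in\Gamma\bs\Sigma^m_d}k^*,\qquad G^m=\sum_{d\ge1}|\Gamma\bs\Sigma^m_d|\,q^d.
\]
For $d$ prime to $N$, the operator $T_d=T_d^{\delta_d}$ is the usual Hecke operator. On cusp forms of weight $k$ for $\Gamma$, the Hecke operator at a prime $p\nmid N$ is given by
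\begin{equation}\label{hecke_q}
a_d(T_pF)=a_{pd}(F)+p^{k-1}a_{d/p}(F|\sigma_p);
\end{equation}
see \cite[\S3.5]{shimura}. Terms with a non-integral index are zero.

Let $S_k^\times$ be the sum of the spaces $S_{k,t}$ over all units $t$. The operator $\sigma_a$ maps $S_{k,t}$ to $S_{k,ta^{-2}}$, so $S_k^\times$ is stable under the commuting normal operators $T_p$ and $\sigma_a$. A common eigenvector in $S_k^\times$ is determined by its eigenvalues and its first coefficient. We call it an \emph{eigenform} if that coefficient is 1, and define its character by $F|\sigma_a=\chi_F(a)F$. The eigenforms are an orthogonal basis of $S_k^\times$. The coefficients of an eigenform are the coefficients of index prime to $N$ of a newform with character $\chi_F$.

\begin{lem}\label{separate}
Let $g\ge2$. A pair of eigenforms $f\in S_2^\times$, $F\in S^\times_{2g}$ is determined by the numbers $a_p(F)+p^{g-1}a_p(f)$ for $p\nmid N$.
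\end{lem}

\begin{proof}
These numbers are the traces of Frobenius on $\rho_F\oplus(\rho_f\otimes\chi_{\mathrm{cyc}}^{g-1})$, where $\rho_F$ and $\rho_f$ are the $\ell$-adic representations of the associated newforms. Both summands are irreducible \cite[Theorem 2.3]{ribet}, so by Chebotarev's theorem the traces determine them up to order. An isomorphism $\rho_F\cong\rho_{f'}\otimes\chi_{\mathrm{cyc}}^{g-1}$ with $f'$ of weight 2 would give newforms of different weights with the same normalized Satake parameters at almost all primes. This contradicts strong multiplicity one.
\end{proof}

\subsection{Brackets}

We use the following standard facts; see \cite[\S5]{zagier}. Quasimodular forms are polynomials in $E_2$ whose coefficients are modular forms for congruence subgroups. They form a ring graded by weight, which is stable under $\tau\mapsto a\tau+c$ for $a\in\bQ_{>0}$ and $c\in\bQ$. The derivation $D=q\frac{d}{dq}$ raises weights by 2. It commutes with the action of $\SL_2(\bZ)$ that is the slash action on modular forms and fixes $E_2$. Replacing $E_2$ by $E_2^*=E_2-3/(\pi y)$, where $y=\operatorname{Im}\tau$, gives an isomorphism $G\mapsto G^*$ onto the ring of almost holomorphic modular forms. It carries $D$ to $N\partial$, where $\partial=\frac1{2\pi i}\frac{\partial}{\partial\tau}-\frac{k}{4\pi y}$ in weight $k$.

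For $r\ge0$, put
\[
p_r(x_1,x_2)=\sum_{i=0}^r(-1)^i\binom{r+1}{i}\binom{r+1}{r-i}x_1^{r-i}x_2^i.
\]
The Rankin-Cohen bracket of two power series, both regarded as having weight 2, is
\[
[f,G]_r=\sum_{d_1,d_2}p_r(d_1,d_2)\,a_{d_1}(f)\,a_{d_2}(G)\,q^{d_1+d_2}.
\]

\begin{defn}
Let $f\neq0$ be a cusp form of weight 2. A \emph{completion} of $[f,G]_r$ is a modular form of weight $2r+4$ that can be written as
\[
[f,G]_r+c\,D^{r+1}f+c'D^rf,\qquad c,c'\in\bC.
\]
\end{defn}

Since $[f,1]_r=(r+1)D^rf$, this notion does not depend on the constant term of $G$. If $G$ is quasimodular of weight 2, then $c'=0$ by comparison of weights.

\begin{lem}\label{bracket_nonzero}
Let $f\ne0$ be a cusp form of weight 2 and let $u\in\bZ/N\bZ$. Every completion of $[f,G^{\delta_u}]_r$ is nonzero.
\end{lem}

\begin{proof}
Put $G=G^{\delta_u}$. By \cite[Proposition 3.36]{shimura}, for $d\equiv u$ we have
\[
a_d(G)=\sum_{a\mid d,\ (a,N)=1}d/a\ \ge\ d,
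\]
and the other coefficients vanish. Thus $G$ is obtained from $-\frac1{24}\sum_{n\mid N}\mu(n)E_2(n\tau/N)$ by keeping the exponents congruent to $u$. It is therefore quasimodular of weight 2.

Suppose that $[f,G]_r+cD^{r+1}f=0$. As $G$ has no constant term, the term of lowest order gives $c=0$. Hence $[f|\gamma,G|\gamma]_r=0$ for all $\gamma\in\SL_2(\bZ)$. Since $f|\gamma$ is a nonzero cusp form, the term of lowest order now shows that $G|\gamma$ has no constant term. Write $G=G_0+\lambda E_2$ with $G_0$ modular. Then $G_0$ has constant term $-\lambda$ at every cusp, so $\lambda=0$ by the residue theorem, and $G$ is a cusp form. This contradicts Hecke's estimate $\sum_{d\le x}|a_d(G)|^2=O(x^2)$.
\end{proof}

\begin{lem}\label{rankin}
Let $f\in S_2^\times$ and $F\in S_{2r+4}^\times$ be eigenforms with $\chi_f=\chi_F$, and put
\[
G_\infty=\sum_{n\mid N}\mu(n)n^{-2}E_2(N\tau/n).
\]
Every completion $B$ of $[f,G_\infty]_r$ has nonzero Petersson product with $F$.
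\end{lem}

\begin{proof}
We have $B=B^*$, which is obtained from $[f,G_\infty]_r+cD^{r+1}f$ by replacing $G_\infty$ with $G_\infty^*$ and $D$ with $N\partial$. By Stokes' theorem, $\langle\partial\phi,F\rangle=0$ for every almost holomorphic form $\phi$ of weight $2r+2$. Using the Leibniz rule to move all derivatives off $f$, we find
\[
\langle B,F\rangle=(-N)^r\binom{2r+2}{r}\langle f\,\partial^rG_\infty^*,F\rangle.
\]
Let $\mathcal E_s=\sum_{\gamma\in\Gamma_\infty\bs\Gamma_0(N)}y^s|_2\gamma$. By M\"obius inversion and Hecke's formula for $E_2^*$, this series continues holomorphically to $s=0$, and $\mathcal E_0$ is a nonzero multiple of $G_\infty^*$.

Let $\Gamma^0_0\subset\SL_2(\bZ)$ be the group of matrices that are diagonal modulo $N$. It acts on $f$ and $F$ by the same character, and $\Gamma_0(N)=\Gamma_\infty\Gamma_0^0$. We may therefore unfold the integral over $\Gamma_0^0\bs\bH$. Starting in weight 2, we have $\partial^ry^s=(-4\pi)^{-r}(s+2)\cdots(s+r+1)y^{s-r}$. Up to a nonzero constant, $\langle f\,\partial^r\mathcal E_s,F\rangle$ is thus equal to
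\[
(s+2)\cdots(s+r+1)\,\frac{\Gamma(s+r+3)}{(4\pi/N)^{s+r+3}}\sum_{(d,N)=1}\frac{a_d(f)\overline{a_d(F)}}{d^{\,s+r+3}}.
\]
The Dirichlet series is $L^{(N)}(s+1,f\times\overline F)/\zeta^{(N)}(2s+2)$. Here the Euler factors at $N$ are omitted, and the Rankin-Selberg $L$-function is normalized to have center $1/2$. By Shahidi's theorem \cite[Theorem 5.2]{shahidi}, partial Rankin-Selberg $L$-functions of unitary cuspidal representations have no zero on the line $\operatorname{Re}(s)=1$. Setting $s=0$ proves the lemma.
\end{proof}

\section{Noether-Lefschetz loci}

\subsection{Uniformization}

Let $W=\bZ^{2g}$ with its symplectic form $\langle\ ,\ \rangle$, and let $\Gamma_g(N)\subset\Sp(W)$ be the principal congruence subgroup. We view $\bH_g$ as the space of compatible complex structures $J$ on $W_\bR$ for which $\|w\|_J^2=\langle w,Jw\rangle$ is positive definite. Similitudes with positive multiplier act on it by conjugation. Let $e_1,e_2$ be the standard symplectic basis of $\bZ^2$, and write $\bH=\bH_1$. For $h\in L=\Hom(\bZ^2,W)$, put
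\[
Q(h)=\langle he_1,he_2\rangle,\qquad C_h=\{(j,J)\in\bH\times\bH_g:Jh=hj\}.
\]
Thus $C_h$ is the zero locus of the section $s_h=Jh-hj$ of the rank $g$ complex vector bundle $\bO$ of antilinear maps $(\bR^2,j)\to(W_\bR,J)$. If $h\ne0$, then $s_h$ is transverse to the zero section, and $C_h$ is empty unless $Q(h)>0$. By \cite[\S4]{gl} and \cite[\S2]{yao},
\[
\wNL^b_{g,d}(N)=(\Gamma\times\Gamma_g(N))\Big\bs\coprod_{h\equiv b,\ Q(h)=d}C_h.
\]
Its class is the locally finite sum of the Euler classes of $\bO$ localized by the sections $s_h$. This description is compatible with pullback along any continuous map.

Fix a relatively compact open subset $Y^\circ\subset Y$ whose inclusion is a homotopy equivalence.

\begin{lem}\label{short}
For each $d\ge1$ there is an $\epsilon>0$ with the following property. Suppose that $Q(h)=d$, that $(j,J)\in C_h$, and that $j$ lies over $Y^\circ$. Then every $v\in W$ with $\|v\|_J\le\epsilon$ is symplectically orthogonal to the image of $h$.
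\end{lem}

\begin{proof}
We have $\|hx\|^2_J=\langle hx,hjx\rangle=d\|x\|_j^2$, so $|\langle he_i,v\rangle|\le\sqrt d\,\|e_i\|_j\|v\|_J$. Acting by $\Gamma$ does not change the image of $h$, so we may assume that $j$ lies in a fixed compact set. For small $\epsilon$, the integers $\langle he_i,v\rangle$ then have absolute value less than 1.
\end{proof}

\subsection{Vanishing}

The map $\wNL^b_{g,d}(N)\to X(N)\times\cA_g(N)$ is proper and its image lies over $Y$. It follows that the coefficients of $\Phi^b$ lie in $H\otimes H^{2g-1}(\cA_g(N))$. This is \cite[Proposition 3.4]{gl}, whose proof applies to every $b$. For $k\in\GL_2^+(\bQ)$, the preimage of $C_h$ under $k\times1$ is $C_{hk}$. In particular,
\begin{equation}\label{source_action}
\gamma^*\Phi^b=\Phi^{b\gamma}\qquad(\gamma\in\SL_2(\bZ)),
\end{equation}
and this holds at the level of cycles. The argument of \cite[Remark 3.5]{gl} now gives one half of Theorem \ref{thm_nonzero}.

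\begin{prop}\label{vanishing}
Let $N\ge1$. If $X_b$ is rational, then $[\wNL^b_{g,d}(N)]^+=0$ in $\CH^g(\cA_1(N)\times\cA_g(N))$ for all $d$.
\end{prop}

\begin{proof}
The cycle is $\Gamma_b$-invariant, so it is pulled back from a cycle with rational coefficients on $X_b\times\cA_g(N)$. Since $X_b\cong\bP^1$, the class of the latter is $[X_b]\times z+[\infty]\times z'$, where $\infty$ is a cusp. Restriction to $\infty$ gives $z=0$, and the second term vanishes away from the cusps.
\end{proof}

\subsection{Modularity}\label{mod_sec}

We need the modularity theorem in its vector-valued form. See \cite[\S5]{gl} for symplectic $b$, and \cite[\S2]{yao} for general $b$.

\begin{thm}[Kudla-Millson, Greer-Lian]\label{km}
For $g\ge1$, the vector $(\Phi^b)_{b\in L/NL}$ is a holomorphic modular form of weight $2g$ for the Weil representation of $\SL_2(\bZ)$ attached to $(L/NL,Q/N)$.
\end{thm}

There is no constant term because the Euler class of $\bO$ vanishes on $Y\times\cA_g(N)$. Hence each $\Phi^b$ is a cusp form for $\Gamma$, with exponents congruent to $Q(b)$. As $L/NL$ is a sum of hyperbolic planes, the standard formula for the diagonal matrices in the Weil representation reads
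\begin{equation}\label{weil_action}
\Phi^b|\sigma_a=\Phi^{a^{-1}b}.
\end{equation}
The group $Z$ consists of the classes of the $\sigma_a$ with $a^2=1$. Comparing \eqref{source_action} and \eqref{weil_action}, we see that $\Phi^b$ is invariant under the diagonal action of $Z$. Thus $\cl_b$ is well defined. More generally, the congruence $a^{-1}\delta_t\equiv\delta_{ta^{-2}}\sigma_a$ gives
\begin{equation}\label{diamond}
\Bigl(\sum_{t}\Phi^{b\delta_t}\Bigr)\Big|\sigma_a=\sigma_a^*\Bigl(\sum_t\Phi^{b\delta_t}\Bigr),
\end{equation}
where $t$ runs over $(\bZ/N\bZ)^\times$.

For $g=1$, the cycle $\wNL^m_{1,d}(N)$ is the correspondence that defines $T_d^m$. Theorem \ref{km} therefore shows that
\begin{equation}\label{theta}
\theta^m_\alpha=\sum_{d\ge1}(T_d^m\alpha)\,q^d\qquad(\alpha\in H)
\end{equation}
is an $H$-valued cusp form of weight 2. By the Eichler-Shimura isomorphism, the operators $T_d$ and $\sigma_a^*$ are simultaneously diagonalizable on $H$. If $\alpha$ is a common eigenvector, then $\sum_t\theta_\alpha^{\delta_t}=\alpha\otimes f$ with $f\in S_2^\times$. By \eqref{diamond} and the relation $T_pT_d=T_{pd}+p\,\sigma_p^*T_{d/p}$, the form $f$ is an eigenform with the same eigenvalues as $\alpha$. We write $H=\bigoplus_fH[f]$ for the resulting decomposition.

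\section{Degeneration to abelian surfaces}\label{degen_sec}

From now on $g\ge2$ and $r=g-2$. Write $W=W'\oplus(I\oplus I^\vee)$, where $W'=W_1\oplus W_2$ is the orthogonal sum of two copies of the symplectic lattice $\bZ^2$, and $I$ is isotropic of rank $r$. A map $h:\bZ^2\to W'$ is a pair $(h_1,h_2)$ of $2\times2$ matrices, and $Q(h)=\det h_1+\det h_2$.

\subsection{Local coefficients}

The primitive part $\wedge_0^2W'_\bC$ of $\wedge^2W'_\bC$ is a quadratic space of dimension 5 under the wedge product. Let $V_r$ be the dual of the space of harmonic polynomials of degree $r$ on it, and let $\pr:(\wedge^2W'_\bC)^{\otimes r}\to V_r$ be the natural $\GSp_4$-equivariant projection. The representation $V_r$ of $\Sp_4$ is irreducible of highest weight $(r,r)$. In particular,
\begin{equation}\label{degree}
V_r\text{ does not occur in }(W'_\bC)^{\otimes k}\text{ for }k<2r.
\end{equation}
For $h:\bZ^2\to W'$, put $P(h)=\pr((he_1\wedge he_2)^{\otimes r})$. Then $P(\mu hk)=\det(k)^r\mu P(h)$ for $\mu\in\GSp_4$ and $k\in\GL_2$.

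\begin{lem}\label{zonal}
There is an $\SL(W_1)\times\SL(W_2)$-invariant $\ell\in V_r^\vee$ such that $\ell(P(h))=p_r(\det h_1,\det h_2)$ for all $h$.
\end{lem}

\begin{proof}
Put $d_i=\det h_i$, and let $o_i$ be the standard generator of $\wedge^2W_i$. Let $\xi$ be the primitive part of $he_1\wedge he_2$, and let $\xi_0=o_1-o_2$. Since $he_1\wedge he_2$ has square zero, we have
\[
(\xi,\xi)=-\tfrac12(d_1+d_2)^2,\qquad(\xi,\xi_0)=-(d_1-d_2),\qquad(\xi_0,\xi_0)=-2.
\]
Zonal harmonics in dimension 5 are given by the Jacobi polynomials $P_r^{(1,1)}$. Suitably normalized, the zonal harmonic with axis $\xi_0$ takes the value
\[
(d_1+d_2)^rP_r^{(1,1)}\Bigl(\frac{d_1-d_2}{d_1+d_2}\Bigr)=p_r(d_1,d_2)
\]
at $\xi$. It is invariant because $\xi_0$ is.
\end{proof}

\begin{defn}
For $b:(\bZ/N\bZ)^2\to W'/NW'$, let $\Psi^b_d\in H^4(Y\times\cA_2(N),V_r)$ be the class of the invariant cycle $\sum C_h\otimes P(h)$. The sum is over all $h:\bZ^2\to W'$ with $h\equiv b$ and $Q(h)=d$. Put $\Psi^b=\sum_{d\ge1}\Psi^b_dq^d$.
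\end{defn}

\subsection{Restriction to the boundary}

Let $U$ be the unipotent radical of the stabilizer of $I$ in $\Sp_{2g}$, and put $U(N)=U\cap\Gamma_g(N)$. An element $u\in U(\bR)$ fixes $I$ pointwise and acts on $W'$ by $w\mapsto w+a(w)$ for some $a\in\Hom(W',I_\bR)$. The kernel of $u\mapsto a$ is the center $\Sym^2I_\bR$. Define
\begin{align*}
\cB&=(U(N)\rtimes\Gamma_2(N))\bs(U(\bR)\times\bH_2),\\
\cX&=(\Hom(W',NI)\rtimes\Gamma_2(N))\bs(\Hom(W',I_\bR)\times\bH_2).
\end{align*}
Then $\cB\to\cX$ is a principal torus bundle. Using the symplectic form and a basis of $NI$, we write $a=(a_1,\dots,a_r)$ with $a_i\in W'_\bR$. This identifies $\cX$ with the $r$-th fiber power of the universal abelian surface over $\cA_2(N)$. A point $J_0\in\bH_r$, viewed as a complex structure on $(I\oplus I^\vee)_\bR$, defines a map
\[
\iota:\cB\to\cA_g(N),\qquad(u,J)\mapsto u\cdot(J\oplus J_0),
\]
whose homotopy class does not depend on $J_0$.

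Suppose that $b$ has image in $W'/NW'$. Let $\Xi^b_d$ be the algebraic cycle on $Y\times\cX$ that parametrizes points $h:E\to A$ of $\wNL^b_{2,d}(N)$ together with $a_1,\dots,a_r\in\ker(h^\vee:A\to E)$.

\begin{lem}\label{boundary}
The classes $[\wNL^b_{g,d}(N)]^+$ and $[\Xi^b_d]$ have the same pullback to $Y\times\cB$, up to a sign depending only on $r$.
\end{lem}

\begin{proof}
We may work over $Y^\circ$. Choose $J_0$ so that a basis of $I$ has length at most $\epsilon$. These lengths are the same for every $u\cdot(J\oplus J_0)$. By Lemma \ref{short}, only the maps $h+\nu$ with $h:\bZ^2\to W'$ and $\nu:\bZ^2\to NI$ contribute. They satisfy $h\equiv b$ and $Q(h)=d$.

We have $u^{-1}(h+\nu)=h+(\nu-ah)$, so the section $s_{h+\nu}$ is identified with $(s_h,s_{\nu-ah})$. Since $I$ is isotropic, no nonzero map $\bR^2\to I_\bR$ is complex linear. Hence $\nu'\mapsto s_{\nu'}$ is a real isomorphism from $\Hom(\bR^2,I_\bR)$ onto the second summand of $\bO$. The section therefore vanishes transversely along the locus where $(j,J)\in C_h$ and $ah=\nu$. The union of these loci over $\nu$ is defined by $h^\vee(a_i)=0$ for all $i$.
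\end{proof}

The forms $da_i$ are closed 1-forms on $\cX$ with values in the local system $W'_\bC$. Define a closed $V_r$-valued form of degree $2r$ by
\[
\Omega=\pr\bigl((da_1\wedge da_1)\otimes\dots\otimes(da_r\wedge da_r)\bigr).
\]

\begin{prop}\label{reduction}
There is a linear map $R:H^{*+2r}(\cA_g(N))\to H^*(\cA_2(N),V_r)$ such that $(1\otimes R)\Phi^b=\Psi^b$ for every $b$ with image in $W'/NW'$. If $\iota^*\eta$ is the pullback of $\xi\in H^*(\cX)$, then $R\eta$ is a fixed nonzero multiple of the fiber integral $\int_{\cX/\cA_2(N)}\xi\wedge\Omega$.
\end{prop}

\begin{proof}
For $r=0$, take the identity. In general, let $\zeta_{ik}$, for $i\le k$, be the $\Sp_4$-invariant, left-invariant 1-forms on $U(\bR)$ dual to a basis of the center. They are connection forms for $\cB\to\cX$, and $d\zeta_{ik}$ is a constant multiple of $\langle da_i,da_k\rangle$. The form $\Omega\wedge d\zeta_{ik}$ is an $\Sp_4$-invariant element of
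\[
\wedge^{2r+2}\bigl((W'_\bC)^{\oplus r}\bigr)\otimes V_r\cong\wedge^{2r-2}\bigl((W'_\bC)^{\oplus r}\bigr)\otimes V_r,
\]
so it vanishes by \eqref{degree}. Hence $\Omega\wedge\bigwedge\zeta_{ik}$ is closed on $\cB$, and we may put
\[
R\eta=\int_{\cB/\cA_2(N)}\iota^*\eta\wedge\Omega\wedge\textstyle\bigwedge\zeta_{ik}.
\]
Integrating first along $\cB\to\cX$ gives the last assertion.

By Lemma \ref{boundary}, the image of $[\wNL^b_{g,d}(N)]^+$ is then a fixed nonzero multiple of the class of $\sum_hC_h\otimes\int_{(\ker h^\vee)^r}\Omega$. The homology class of $\ker h^\vee$ is Poincar\'e dual to $\langle\,\cdot\,,he_1\rangle\wedge\langle\,\cdot\,,he_2\rangle$. It is thus the image of $he_1\wedge he_2$ under a fixed $\Sp_4$-equivariant automorphism of $\wedge^2W'_\bC$, which acts on the primitive part by a nonzero scalar. So $\int_{(\ker h^\vee)^r}\Omega$ is a fixed nonzero multiple of $P(h)$, and it remains to rescale $R$.
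\end{proof}

In particular, $\Psi^b$ is a cusp form of weight $2g=2r+4$ with coefficients in $H\otimes H^3(\cA_2(N),V_r)$, and these series also satisfy \eqref{diamond}.

\section{Capped cycles}\label{cap_sec}

The purpose of this section is to prove the following formula. The series $\theta_\alpha^{b_1}$ is defined in \eqref{theta}.

\begin{prop}\label{pairing}
There are linear functionals $\lambda_\alpha$ on $H^3(\cA_2(N),V_r)$, for $\alpha\in H$, such that for all $b=(b_1,b_2)$ with $b_1\ne0$,
\[
(1\otimes\lambda_\alpha)\Psi^b=[\theta_\alpha^{b_1},G^{b_2}]_r+c\,D^{r+1}\theta_\alpha^{b_1}+c'D^r\theta_\alpha^{b_1}.
\]
The constants $c$ and $c'$ depend only on $N$, $r$ and $b_2$.
\end{prop}

\subsection{Construction}

Regard $Y$ as a space of complex structures on $W_{2,\bR}$, modulo $\Gamma$. For small $\epsilon$, let $Y_\epsilon\subset Y$ be the locus where all nonzero vectors of $W_2$ have length at least $\epsilon$. It is a compact surface with one boundary circle for each cusp. Represent each cusp by a primitive vector $v\in W_2$, and choose $J_v$ with $\|v\|_{J_v}=\epsilon$.

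Let $U_v\subset\Sp_4$ be the unipotent radical of the stabilizer of the line through $v$. It is a Heisenberg group of dimension 3, and its center lies in $\SL(W_2)$. The nilmanifold $M_v=(U_v\cap\Gamma_2(N))\bs U_v(\bR)$ is a circle bundle over the torus $\Hom(W_1,\bR v/N\bZ v)$, by a map $u\mapsto a$ defined as in \S\ref{degen_sec}. Denote its fibers by $S_a$. The map $u\mapsto u\cdot J_v$ identifies $S_0$ with a boundary circle of $Y_\epsilon$. Gluing along these circles gives a space
\[
K=Y_\epsilon\cup\bigcup_vM_v,
\]
on which $V_r$ defines a local system.

The copy of $\Gamma$ in $\SL(W_1)$ acts on $K$, trivially on $Y_\epsilon$ and by conjugation on $M_v$. Let $\cK=\Gamma\bs(\bH\times K)$, a fiber bundle over $Y$ with fiber $K$. We map $\cK$ to $\cA_2(N)$ by
\[
(J_1,J_2)\mapsto J_1\oplus J_2\quad\text{on }Y_\epsilon,\qquad(J_1,u)\mapsto u\cdot(J_1\oplus J_v)\quad\text{on }M_v.
\]
Changing $\epsilon$ changes this map by a homotopy.

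\begin{lem}\label{kappa}
There is a unique $\Gamma$-invariant class $\kappa\in H_2(K,V_r^\vee)$ whose image in $H_2(Y_\epsilon,\partial Y_\epsilon;V_r^\vee)$ is $[Y_\epsilon]\otimes\ell$.
\end{lem}

\begin{proof}
Consider the exact sequence
\[
\bigoplus_vH_2(M_v,V_r^\vee)\to H_2(K,V_r^\vee)\to H_2(Y_\epsilon,\partial Y_\epsilon;V_r^\vee)\to\bigoplus_vH_1(M_v,V_r^\vee).
\]
By van Est's theorem \cite{vanest}, the complex $\wedge^*\mathfrak u_v^\vee\otimes V_r$ of invariant forms computes $H^*(M_v,V_r)$. So $H^*(K,V_r)$ is computed, up to a shift, by the cone of the restriction map
\[
\Omega^*(Y_\epsilon,V_r)\oplus\bigoplus_v\bigl(\wedge^*\mathfrak u_v^\vee\otimes V_r\bigr)\to\Omega^*(\partial Y_\epsilon,V_r).
\]
The algebraic group $\SL(W_1)$ commutes with $\SL(W_2)$ and normalizes $U_v$. It therefore acts algebraically on these complexes, extending the action of $\Gamma$. As $\Gamma$ is Zariski dense, all terms of the exact sequence are semisimple $\Gamma$-modules, and the sequence of invariants is exact. By Kostant's theorem \cite{kostant}, the $\SL(W_1)$-modules $H^i(\mathfrak u_v,V_r)$ for $i=0,1,2,3$ are irreducible of highest weights $r,r+1,r+1,r$. Thus the outer terms have no invariants.
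\end{proof}

Since $Y$ has the homotopy type of a graph, $H^1(Y,H^2(K,V_r))$ is a subspace of $H^3(\cK,V_r)$. Pairing with $\kappa$ maps this subspace to $H^1(Y)$. Extend this map linearly to $H^3(\cK,V_r)$ in any way, and compose with pullback to obtain
\[
\rho:H^3(\cA_2(N),V_r)\to H^1(Y).
\]
Extend the intersection pairing with $\alpha$ linearly from $H$ to $H^1(Y)$, and let $\lambda_\alpha$ be its composition with $\rho$. We normalize $\lambda_\alpha$ to absorb an overall orientation sign.

\subsection{Intersection numbers}

\begin{proof}[Proof of Proposition \ref{pairing}]
Fix $d$, take $\epsilon$ as in Lemma \ref{short}, and pull $\Psi_d^b$ back to $Y^\circ\times\cK$. Over $Y_\epsilon$, the bundle $\bO$ splits as $\bO_1\oplus\bO_2$, and $s_h=(s_{h_1},s_{h_2})$. Over $M_v$, only those $h$ with $h_2\in\Hom(\bZ^2,\bZ v)$ contribute, by Lemma \ref{short}. Transport by $u$ extends the splitting to $M_v$, and there $s_h=(s_{h_1},s_{h_2-ah_1})$. In both cases we write $s_h=(s_{h_1},s'_h)$.

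Since $b_1\ne0$, we have $h_1\neq0$. So $s_{h_1}$ cuts out the curve $C_{h_1}\subset\bH\times\bH$ transversely, and only $0<\det h_1\le d$ can occur. By multiplicativity of localized Euler classes, the pullback of $\Psi^b_d$ is a sum over the $\Gamma\times\Gamma$-orbits of such $h_1$. Each term is the Gysin image of a class of degree 2 on the $K$-bundle over the corresponding component of $\wNL^{b_1}_{1,\det h_1}(N)$. The restriction of that class to a fiber is
\[
z(h_1)=\sum_{h_2}e(\bO_2,s'_h)\otimes P(h)\in H^2(K,V_r).
\]
The base $Y^\circ\times Y$ has cohomological dimension 2. Hence the Gysin image lies in the last step $H^2(Y^\circ\times Y,H^2(K,V_r))$ of the Leray filtration, and is determined by $z(h_1)$. We will show that $\langle z(h_1),\kappa\rangle$ is a function $n(d_1,d_2)$ of $d_1=\det h_1$ and $d_2=d-d_1$. It then follows that
\begin{equation}\label{rho}
(1\otimes\rho)\Psi^b_d=\sum_{d_1+d_2=d}n(d_1,d_2)\,[\wNL^{b_1}_{1,d_1}(N)]^+.
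\end{equation}

Suppose first that $d_2>0$. Each $h_2\in\Gamma\bs\Sigma^{b_2}_{d_2}$ gives one transverse zero of $s'_h$, at $J_2=h_2jh_2^{-1}$. No nonzero vector of $W_2$ is orthogonal to the image of $h_2$. By Lemma \ref{short}, this zero therefore lies in the interior of $Y_\epsilon$, and there are no zeros on $M_v$. Lemmas \ref{zonal} and \ref{kappa} give
\[
n(d_1,d_2)=p_r(d_1,d_2)\,|\Gamma\bs\Sigma^{b_2}_{d_2}|.
\]

Now suppose that $d_2=0$. The zeros on $M_v$ are the circles $S_a$ for which $h_2=ah_1$ is integral and congruent to $b_2$. There are $d_1$ such circles if the image of $b_2$ lies in the span of $v$, and none otherwise. The circle $S_0$ occurs exactly when $b_2=0$. In that case $s'_h$ also vanishes on all of $Y_\epsilon$ for $h=(h_1,0)$. There are no other zeros. Let $w\in V_r$ be the value of $P$ at the inclusion of $W_1$; it is fixed by $\SL(W_2)$. At a point $u$ of $S_a$ we have $h=uh_1$, and so $P(h)=d_1^r\,uw$.

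A circle $S_a\ne S_0$ thus contributes $d_1^r\varphi_v(a)$, where $\varphi_v(a)=\langle[S_a]\otimes uw,\kappa\rangle$. The coorientation of $S_a$ is independent of $h_1$ because $\det h_1>0$. We claim that $\varphi_v$ is constant. View it as a periodic function on the plane $\Hom(W_1,\bR v)$ with the lattice $\Hom(W_1,N\bZ v)$ removed. For a fixed vector $w'\in V_r$ invariant under the center of $U_v$, the number $\langle[S_a]\otimes w',\kappa\rangle$ is locally constant in $a$. It is therefore constant, since the punctured plane is connected. So $\varphi_v(a)$ is a fixed linear functional of $uw$, and $uw$ is a polynomial in $a$. A periodic polynomial is constant, which proves the claim.

Finally, if $b_2=0$, the component $Y_\epsilon$ of the zero locus contributes $d_1^r$ times the pairing of $\kappa$ with $e(\bO_2,s'_h)\otimes w\in H^2(K,K\smallsetminus Y_\epsilon;V_r)$. This localized class is defined for all $(j,h_1)$ in the connected space $\bH\times\GL_2^+(\bR)$, so it does not depend on $h_1$.

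Adding up, we obtain $n(d_1,0)=c\,d_1^{r+1}+c'd_1^r$. By homotopy invariance, $c$ and $c'$ do not depend on $\epsilon$, and hence they do not depend on $d$. Pairing \eqref{rho} with $\alpha$ and summing over $d$ completes the proof.
\end{proof}

\section{Nonvanishing and relations}

We use Witt's theorem over $\bZ/N\bZ$ in the following form: the integral symplectic group acts transitively on the injective maps $b$ with a given value of $Q(b)$. This action changes $\Phi^b$ only by an automorphism of $\cA_g(N)$.

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem \ref{thm_nonzero}]
By Proposition \ref{vanishing}, it suffices to show that $\Phi^b\ne0$ in cohomology when $X_b$ has positive genus. By \eqref{source_action} and the theory of elementary divisors, we may assume that $b=b_0\diag(n_1,n_2)$, with $b_0$ injective and $n_1\mid n_2\mid N$. Since $C_{n_1h}=C_h$, the nonempty cycles for $b$ are the pullbacks of those for $b/n_1$ at level $N/n_1$. The curve $X_b$ is unchanged, and finite pullback is injective. We may thus assume that $b=b_0\delta_n$ with $n\mid N$. Note that $N\ge6$ still holds. By Witt's theorem, we may take $b_0=(1,\delta_{Q(b_0)-1})$, with image in $W'/NW'$. Then $b=(\delta_n,\delta_u)$ for some $u$.

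The second column of any matrix in $\Sigma_n^{\delta_n}$ is divisible by $n$. Hence $\Sigma_n^{\delta_n}=\Gamma'\delta_n$, where $\Gamma'=\{\gamma\in\SL_2(\bZ):\gamma\delta_n\equiv\delta_n\}$. The group $\Gamma'$ is the transpose of $\Gamma_b$, so the two are conjugate in $\SL_2(\bZ)$. There is therefore a nonzero $\Gamma'$-invariant class $\alpha\in H$. Representing it by a harmonic form, we see that $T_n^{\delta_n}\alpha=[\Gamma':\Gamma]\,\delta_n^*\alpha$ is nonzero.

Choose $\gamma\in H_1(X(N))$ such that the cusp form $f=\int_\gamma\theta_\alpha^{\delta_n}$ is nonzero. By Propositions \ref{reduction} and \ref{pairing}, the modular form $\lambda_\alpha R\int_\gamma\Phi^b$ is a completion of $[f,G^{\delta_u}]_r$. It is nonzero by Lemma \ref{bracket_nonzero}.

If $b$ is injective, then $X_b=X(N)$, which has positive genus exactly when $N\ge6$.
\end{proof}

\subsection{Relations}

Let $b:(\bZ/N\bZ)^2\to W'/NW'$ be symplectic. For $d$ prime to $N$, put $\Psi_d=\Psi_d^{b\delta_d}$, and let
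\[
\Psi=\sum_{(d,N)=1}\Psi_dq^d=\sum_{t\in(\bZ/N\bZ)^\times}\Psi^{b\delta_t}.
\]

\begin{lem}\label{hecke}
For each prime $p\nmid N$, there is an endomorphism $\cT_p$ of $H^3(\cA_2(N),V_r)$ such that, for all $d$ prime to $N$,
\[
\cT_p\Psi_d=\Psi_{pd}+p^{2g-1}\sigma_p^*\Psi_{d/p}+p^{g-1}T_p\Psi_d.
\]
Here $\sigma_p^*$ and $T_p$ act on the factor $H$.
\end{lem}

\begin{proof}
We may assume that $b$ is the inclusion of $W_1$. Consider the integral similitudes $\mu$ of $W'$ with multiplier $p$ that are congruent to $\delta_p\oplus\delta_p$. Their cosets $\mu\Gamma_2(N)$ correspond bijectively to the Lagrangian subspaces $\mu W'/pW'$ of $W'/pW'$. Let $\cT_p=\sum\mu_*$ be the associated Hecke operator. We have $\mu_*(C_h\otimes P(h))=C_{\mu h}\otimes P(\mu h)$ and $\mu b=b\delta_p$. Hence $\cT_p\Psi_d$ is the class of
\[
\sum_{h\equiv b\delta_{pd},\ Q(h)=pd}m(h)\,C_h\otimes P(h),
\]
where $m(h)$ counts the Lagrangians containing the image of $\bar h=h\bmod p$. This image is isotropic. When it has dimension $2$, $1$ or $0$, the number $m(h)$ is $1$, $p+1$ or $(p+1)(p^2+1)$ respectively. In all cases,
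\[
m(h)=1+p\cdot\#\{\text{lines in }\ker\bar h\}+p^3\cdot\mathbf 1_{\bar h=0}.
\]

The first term contributes $\Psi_{pd}$. The cosets $k\in\Gamma\bs\Sigma_p^{\delta_p}$ correspond to the lines $\ker\bar k$. We have $\ker\bar k\subset\ker\bar h$ exactly when $h=h'k$ with $h'$ integral, and then $h'\equiv b\delta_d$ and $P(h)=p^rP(h')$. So the second term contributes $p^{r+1}T_p\Psi_d$. Finally, $\bar h=0$ exactly when $h=ph'\sigma_p$ with $h'$ integral. Then $Q(h')=d/p$, $h'\equiv b\delta_{d/p}$ and $P(h)=p^{2r}P(h')$. So the third term contributes $p^{2r+3}\sigma_p^*\Psi_{d/p}$.
\end{proof}

Let $\cV\subset H\otimes S_{2g}^\times$ be the subspace on which $\sigma_a^*\otimes1$ and $1\otimes\sigma_a$ agree for all $a$. Thus
\[
\cV=\bigoplus_{\chi_f=\chi_F}H[f]\otimes F,
\]
where $f$ and $F$ run over eigenforms of weights 2 and $2g$.

\begin{prop}\label{span}
Every element of $\cV$ has the form $(1\otimes\lambda)\Psi$ for some $\lambda\in H^3(\cA_2(N),V_r)^\vee$.
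\end{prop}

\begin{proof}
Let $\cV'$ be the space of all $(1\otimes\lambda)\Psi$. It is contained in $\cV$ by \eqref{diamond}, and it does not depend on the symplectic map $b$ by Witt's theorem. By Lemma \ref{hecke} and \eqref{hecke_q}, it is stable under the operators $1\otimes T_p+p^{g-1}T_p\otimes1$. These act on $H[f]\otimes F$ by the scalars $a_p(F)+p^{g-1}a_p(f)$. Lemma \ref{separate} then shows that $\cV'$ is stable under the projection to each summand $H[f]\otimes F$.

Let $0\ne\alpha\in H[f]$. For $x\in W_2/NW_2$, let $m_x$ be the matrix with columns $x$ and $0$. Then $b=(1,m_x)$ is symplectic, and $b\delta_t=(\delta_t,m_x)$. Summing Proposition \ref{pairing} over $t$, we find that $\cV'$ contains $\alpha\otimes B_x$ for some completion $B_x$ of $[f,G^{m_x}]_r$.

Let $n\mid N$. The integer matrices congruent to $m_x$ for some $x\in nW_2/NW_2$ are those of the form $k\diag(n,N)$ with $k$ integral. Hence
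\[
\sum_{x\in nW_2/NW_2}G^{m_x}=[\SL_2(\bZ):\Gamma]\,\frac{1-E_2(n\tau)}{24}.
\]
Taking a linear combination over $n$, we see that $\cV'$ contains $\alpha\otimes B$ for some completion $B\in S_{2g}^\times$ of $[f,G_\infty]_r$. By Lemma \ref{rankin}, every eigenform $F$ with $\chi_F=\chi_f$ occurs in $B$ with a nonzero coefficient. Projecting gives $\alpha\otimes F\in\cV'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A map with unit multiplier $t$ has the form $b\delta_t$ with $b$ symplectic, and we may assume that $b$ has image in $W'/NW'$. The series $\Psi^{b\delta_t}$ is the part of $\Psi$ with exponents congruent to $t$.

The space $\cV$ consists of the invariants of $(\bZ/N\bZ)^\times$, acting on $H\otimes S^\times_{2g}$ by $\sigma_a^*\otimes\sigma_a^{-1}$. This action permutes the summands $H\otimes S_{2g,t}$, and the stabilizer of each is $Z$. So $\cV$ projects onto $(H\otimes S_{2g,t})^Z$. By Proposition \ref{span}, the map
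\[
H^3(\cA_2(N),V_r)^\vee\to(H\otimes S_{2g,t})^Z,\qquad\lambda\mapsto(1\otimes\lambda)\Psi^{b\delta_t},
\]
is surjective. By Proposition \ref{reduction}, its transpose is $R\circ\cl_{b\delta_t}$. Hence $R\circ\cl_{b\delta_t}$ is injective, and so is $\cl_{b\delta_t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_first}]
We may again assume that $b$ has image in $W'/NW'$. Given $0\ne\gamma\in H_1(X(N))$, choose $f$ and $\alpha\in H[f]$ with $\int_\gamma\alpha\ne0$. The form $NE_2(N\tau)-E_2(\tau)$ is modular for $\Gamma_0(N)$, so $\alpha\otimes f\cdot(NE_2(N\tau)-E_2(\tau))^{g-1}$ lies in $\cV$. Its coefficient of $q$ is $(N-1)^{g-1}\alpha$. Proposition \ref{span} now gives $R\int_\gamma[\wNL^b_{g,1}(N)]^+=\int_\gamma\Psi_1\neq0$.
\end{proof}

\section{Torelli pullback}

Let $\cM=\cM_2(N)\subset\cA_2(N)$ be the complement of the product locus, and let $\cC\to\cM$ be the universal curve. Let $\cP$ be its $2r$-th fiber power, with points $(C;x_1,y_1,\dots,x_r,y_r)$. Let $\Delta\subset\cP$ be the union of the smooth divisors on which two of the points coincide or one of them is a Weierstrass point.

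Define $\cX_1$ in the same way as $\cX$, but with $I$ in place of $NI$. It is again the $r$-th fiber power of the universal abelian surface, and carries its own form $\Omega$. The covering $\cX\to\cX_1$ is multiplication by $N$, so it induces an isomorphism on cohomology. The points $x_i-y_i$ of the Jacobian define a proper map $\delta:\cP\to\cX_1|_\cM$ of degree $2^r$.

\begin{lem}\label{diagonals}
The cohomology class of $\delta^*\Omega$ vanishes on each component of $\Delta$.
\end{lem}

\begin{proof}
Let $\beta\in H^1(\cC,W'_\bC)$ be half the pullback of $da$ along $x\mapsto2x-K_C$. Then $\delta^*da_i=\beta(x_i)-\beta(y_i)$, and $\beta$ vanishes on the Weierstrass divisor.

The square of $\beta$ has coefficients in $\wedge^2W'_\bC$. We claim that its primitive component is zero. This component is invariant under the hyperelliptic involution, so it comes from the quotient of $\cC$, which is a $\bP^1$-bundle over $\cM$. It vanishes on the fibers, because the class of $C$ in its Jacobian is the polarization. It is therefore pulled back from $\cM$, and restriction to the Weierstrass divisor proves the claim.

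Now $\delta^*\Omega$ is a sum of terms, each of which is the image of a product of $2r$ classes $\beta(x_i)$, $\beta(y_i)$ under an equivariant map $(W'_\bC)^{\otimes2r}\to V_r$. By the claim, a term with a repeated factor comes from $(W'_\bC)^{\otimes(2r-2)}$, so it vanishes by \eqref{degree}. On a component of $\Delta$, every term has a repeated factor or a zero factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_curves}]
For $g\le3$, the map $\cM_g^{\ct}(N)\to\cA_g(N)$ is proper, surjective and generically finite, so $\Tor^*$ is injective and Theorem \ref{thm_main} applies. It remains to bound the kernel on $\cM_g(N)$ for all $g$. We may assume that $b$ has image in $W'/NW'$.

Let $\eta=\sum_d\int_{\gamma_d}[\wNL^b_{g,d}(N)]^+$, with $\gamma_d\in H_1(Y)$, and suppose that $\eta$ vanishes on $\cM_g(N)$. We claim that $R\eta$ vanishes on $\cM$. For $g=2$ there is nothing to prove. In general, let $\xi\in H^{2g-1}(\cX_1)$ be the class that pulls back to $\sum_d\int_{\gamma_d}[\Xi_d^b]$ on $\cX$. Since the cycles $\Xi^b_d$ are algebraic, $\xi$ lies in the lowest weight part $W_{2g-1}H^{2g-1}(\cX_1)$.

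On $\cP\smallsetminus\Delta$, the tangent line bundles at $x_i$ and $y_i$ are torsion. Indeed, the Wronskian identifies $\omega_{\cC/\cM}^{\otimes3}$ with the determinant of the Hodge bundle away from the Weierstrass points, and the tenth power of that determinant is trivial on $\cM$. After passing to a finite covering $\cP'\to\cP\smallsetminus\Delta$, we may thus trivialize these bundles. Gluing $x_i$ to $y_i$ and smoothing the nodes then gives a bundle of surfaces of genus $g$ over $\cP'$.

Identify the span of the vanishing cycles with $I$, and $H_1(C,\bZ)$ with $W'$. The monodromy then lies in $U(\bZ)\rtimes\Gamma_2(N)$. Its image in $\pi_1(\cX_1)$ is the monodromy on the homology $W/I$ of the nodal curve. This homology is generated by $W'$ and paths from $y_i$ to $x_i$, so that monodromy is the homomorphism induced by $\delta$, for a suitable orientation of the vanishing cycles. After a further finite covering, the monodromy lies in $\pi_1(\cB)$, and we obtain a map $\cP'\to\cM_g(N)$. The spaces $\cB$, $\cX_1$ and $\cA_g(N)$ are aspherical. Hence there is a map $\cP'\to\cB$ that lifts, up to homotopy, both $\delta$ and the period map to $\cA_g(N)$. By Lemma \ref{boundary}, $\delta^*\xi$ vanishes on $\cP'$, and therefore on $\cP\smallsetminus\Delta$.

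The class $\delta^*\xi$ has lowest weight, so it extends to a smooth projective compactification of $\cP$. By Deligne \cite[Corollaire 8.2.8]{deligne}, a class on a smooth projective variety that vanishes on an open subset is a sum of Gysin images from resolutions of the components of the complement. Thus $\delta^*\xi$ is a sum of Gysin images from the components of $\Delta$. The projection formula and Lemma \ref{diagonals} give $\delta^*(\xi\wedge\Omega)=0$. Integrating over the fibers of $\cP\to\cM$, we find that $\int_{\cX_1/\cA_2(N)}\xi\wedge\Omega$ vanishes on $\cM$. The claim follows from Proposition \ref{reduction}.

The proof of Theorem \ref{thm_main} showed that $R\circ\cl_b$ is injective. So the kernel of $\Tor^*\circ\cl_b$ embeds in the kernel of $H^3(\cA_2(N),V_r)\to H^3(\cM,V_r)$. By the Gysin sequence, the latter is a quotient of $H^1(\cA_2(N)\smallsetminus\cM,V_r)$. The product locus is a disjoint union of $|\Sp_4(\bZ/N\bZ)|/(2|\SL_2(\bZ/N\bZ)|^2)$ copies of $Y\times Y$. On each copy, $V_r$ decomposes as $\bigoplus_{i=0}^r\Sym^iW_{1,\bC}\otimes\Sym^iW_{2,\bC}$. By the K\"unneth formula, only $i=0$ contributes to $H^1$, and it contributes dimension $2\dim H^1(Y)$. This gives the stated bound.
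\end{proof}

\end{document}
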